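\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cA{\mathcal A}
\def\JL{\mathit{JL}}
\def\wh{\widehat}
\def\pp{{\perp\perp}}

\title[Separable reduction of bidual quotients]{Separable reduction of bidual quotients:\\ not every Banach space is of the form $Z^{**}/Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, in ZFC, that there are Banach spaces which are not isomorphic to $Z^{**}/Z$ for any Banach space $Z$.
In fact, the Johnson--Lindenstrauss space built on a set $A$ of branches of the dyadic tree has this form if and only if $A$ is Borel.
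The main tool is a separable reduction for $Z^{**}/Z$, obtained from rich families of rectangles in Asplund spaces.
\end{abstract}

\maketitle

\section{Introduction}

The question of which Banach spaces have the form $Z^{**}/Z$ goes back to the work of R.~C.~James \cite{j} and J.~Lindenstrauss \cite{l}, which showed that all separable spaces do; another construction was later given by S.~F.~Bellenot \cite{b}. In 1974, W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski \cite{dfjp} extended this to all weakly compactly generated (WCG) spaces. The class in question is stable under taking duals, so it also contains every $\ell_1(\Gamma)$ and every $\ell_\infty(\Gamma)$. These results leave the problem whether \emph{every} Banach space is isomorphic to some $Z^{**}/Z$. As far as we know, it has remained open, even under additional axioms of set theory. The present paper solves it in the negative. We also determine exactly which Johnson--Lindenstrauss spaces over the dyadic tree have this form (see Theorem~\ref{jl}).

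The difficulty in finding a counterexample is that nothing is known in advance about $Z$. We overcome it with an idea of M.~C\'uth and M.~Fabian \cite{cf}. In their work on Fr\'echet subdifferentials, they reduce an Asplund space and its dual simultaneously, by means of separable rectangles $V\times Y\subset Z\times Z^*$ in which $Y$ is a copy of $V^*$. We let these rectangles act on the third dual of $Z$. Under assumptions concerning the quotient $Z^{**}/Z$ alone, this allows us to replace $Z$ by a separable subspace (see Theorem~\ref{red}), after which descriptive set theory applies. The closest earlier result known to us is M.~Valdivia's theorem \cite{v}: if $Z^{**}/Z$ is separable, then $Z$ is the direct sum of a separable space and a reflexive one.

Section 2 recalls the rectangles of \cite{cf} and derives from them a system of projections on the dual of $Z^{**}/Z$. Section 3 contains the separable reduction and its descriptive consequence. Section 4 treats the Johnson--Lindenstrauss spaces. The counterexamples follow at once from Section 3, while the converse is proved by the interpolation method of \cite{dfjp}.

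\section{Rich families and bidual quotients}

All Banach spaces are real, and subspaces are closed unless said otherwise. The closed unit ball of $Z$ is $B_Z$, and $Z$ is regarded as a subspace of $Z^{**}$. We write $\wh Z:=Z^{**}/Z$ and denote the quotient mapping by $q$. A Banach space is called a \emph{bidual quotient} if it is isomorphic to $\wh Z$ for some $Z$. We identify $(\wh Z)^*$, together with its weak$^*$ topology, with the annihilator $Z^\perp\subset Z^{***}$. Recall that $Z^{***}=Z^*\oplus Z^\perp$. If $V$ is a subspace of $Z$, then $V^{**}$ is identified with $V^\pp\subset Z^{**}$. The following lemma is standard.

\begin{lemma}\label{sub}
Let $V$ be a subspace of a Banach space $Z$.
\begin{itemize}
\item[(i)] The set $q(V^\pp)$ is a closed subspace of $\wh Z$, isomorphic to $\wh V$.
\item[(ii)] If $q(W^\pp)\subset q(V^\pp)$ for every separable subspace $W$ of $Z$, then $Z/V$ is reflexive and $q(V^\pp)=\wh Z$.
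\end{itemize}
\end{lemma}

\begin{proof}
Let $p:Z\to Z/V$ be the quotient mapping. The kernel of $p^{**}$ is $V^\pp$, and so
\begin{equation}\label{sum}
V^\pp+Z=(p^{**})^{-1}(Z/V).
\end{equation}
Hence $V^\pp+Z$ is closed. Since $V^\pp\cap Z=V$, the open mapping theorem gives (i).

For (ii), lift a given bounded sequence in $Z/V$ to a bounded sequence in $Z$, and let $W$ be the closed span of the latter. The lifted sequence has a weak$^*$ cluster point in $W^\pp\subset V^\pp+Z$. Applying $p^{**}$, we see that the given sequence has a weak cluster point in $Z/V$. By Eberlein's theorem, $Z/V$ is reflexive. Now (\ref{sum}) says that $V^\pp+Z=Z^{**}$.
\end{proof}

A Banach space is \emph{Asplund} if each of its separable subspaces has separable dual. By a \emph{rectangle} in $Z\times Z^*$ we mean a product $V\times Y$ of separable subspaces $V\subset Z$ and $Y\subset Z^*$. A family of rectangles is \emph{cofinal} if every rectangle is contained in one of its members. It is \emph{rich} if, in addition, it contains the closure of the union of each increasing sequence of its members. We need the following part of \cite[Theorem 2.3]{cf}, whose roots include the construction of projections in \cite{fg}.

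\begin{theorem}[C\'uth, Fabian]\label{rect}
If $Z$ is an Asplund space, then there is a rich family $\cA$ of rectangles in $Z\times Z^*$ such that, whenever $V\times Y\in\cA$, restriction to $V$ maps $Y$ isometrically onto $V^*$.
\end{theorem}

We write the members of $\cA$ as $\alpha=V_\alpha\times Y_\alpha$ and order them by inclusion. By cofinality, every countable subfamily of $\cA$ has an upper bound in $\cA$. The next statement transfers this structure to $(\wh Z)^*$. Its part (iii) depends on the fact that the rectangles exhaust $Z^*$ as well as $Z$.

\begin{proposition}\label{proj}
Let $Z$ and $\cA$ be as in Theorem~\ref{rect} and put $X:=\wh Z$. Then there are linear projections $R_\alpha$ on $X^*$, with $\|R_\alpha\|\le2$, and weak$^*$ closed subspaces $N_\alpha\subset X^*$, $\alpha\in\cA$, such that:
\begin{itemize}
\item[(i)] $R_\alpha R_\beta=R_\beta R_\alpha=R_\alpha$ and $N_\alpha\subset N_\beta$ whenever $\alpha\subset\beta$;
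\item[(ii)] $R_\alpha$ is the identity on $N_\alpha$, and $\ker R_\alpha=q(V_\alpha^\pp)^\perp$;
\item[(iii)] for every $F\in X^*$ and $\alpha\in\cA$ there is $\beta\in\cA$ with $R_\alpha F\in N_\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
For $z^*\in Z^*$ let $P_\alpha z^*$ be the unique element of $Y_\alpha$ that agrees with $z^*$ on $V_\alpha$. Then $P_\alpha$ is a projection of norm at most one, with range $Y_\alpha$ and kernel $V_\alpha^\perp$. As $\alpha$ grows, the ranges increase and the kernels decrease. Hence
\begin{equation}\label{comm}
P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha\qquad\text{whenever }\alpha\subset\beta.
\end{equation}
The projection $P_\alpha^*$ on $Z^{**}$ has range $V_\alpha^\pp$, and the projection $P_\alpha^{**}$ on $Z^{***}$ extends $P_\alpha$. Let $\Delta$ be the projection of $Z^{***}$ onto $Z^\perp=X^*$ along $Z^*$, that is, $\Delta F=F-F|_Z$; thus $\|\Delta\|\le 2$. Define
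$$
R_\alpha:=\Delta P_\alpha^{**}|_{Z^\perp},\qquad N_\alpha:=\{F\in Z^\perp:\ P_\alpha^{**}F=F\}.
$$
Since $P_\alpha^{**}$ is weak$^*$ continuous, $N_\alpha$ is weak$^*$ closed. Since $P_\alpha^{**}$ maps $Z^*$ into itself, we have $\Delta P_\alpha^{**}\Delta=\Delta P_\alpha^{**}$. Together with (\ref{comm}), this gives (i); in particular, $R_\alpha$ is a projection.

The first half of (ii) is clear. If $F\in Z^\perp$ vanishes on $V_\alpha^\pp$, then $P_\alpha^{**}F=F\circ P_\alpha^*=0$, and so $R_\alpha F=0$. Conversely, let $F\in Z^\perp$ and $R_\alpha F=0$. Then $y:=P_\alpha^{**}F$ belongs to $Z^*$, and $y=P_\alpha y\in Y_\alpha$. For $v\in V_\alpha$ we have
$$
y(v)=F(P_\alpha^*v)=F(v)=0.
$$
Restriction to $V_\alpha$ is injective on $Y_\alpha$, so $y=0$. This means that $F$ vanishes on the range $V_\alpha^\pp$ of $P_\alpha^*$.

To prove (iii), write $R_\alpha F=P_\alpha^{**}F-z^*$ with $z^*\in Z^*$, and choose $\beta\supset\alpha$ such that $z^*\in Y_\beta$. Both $P_\alpha^{**}F$ and $z^*$ are fixed by $P_\beta^{**}$. Therefore $R_\alpha F\in N_\beta$.
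\end{proof}

\section{Separable reduction for bidual quotients}

A subset of $X^*$ is \emph{total} if it separates the points of $X$. A Banach space has Corson's \emph{property} (C) if a family of closed convex subsets of it has a common point whenever each countable subfamily has one; see \cite{co,p}. Every space which is Lindel\"of in its weak topology has (C), and so every WCG space has it \cite{t}. Property (C) clearly passes to subspaces and quotients. The space $\ell_1(\omega_1)$ fails it, as is shown by the sets of probability vectors supported in $[\xi,\omega_1)$, $\xi<\omega_1$. Now $\ell_1(\omega_1)$ embeds into $\ell_\infty$, and $\ell_\infty$ is a quotient of $X^*$ whenever $X$ contains an isomorphic copy of $\ell_1$. Consequently,
\begin{equation}\label{nol1}
\text{if $X^*$ has property (C), then $X$ does not contain $\ell_1$.}
\end{equation}

Before using Section 2, we have to know that $Z$ is Asplund. For this we rely on a theorem of S.~A.~Argyros, P.~Dodos and V.~Kanellopoulos \cite{adk}: \emph{if $V$ is separable and $V^*$ is not, then $V^{**}$ contains an uncountable unconditional family.} This means a family $(x_i)_{i\in I}$ of unit vectors for which there is a constant $c$ such that $\|\sum\pm a_ix_i\|\le c\|\sum a_ix_i\|$ for all finite sums and all choices of signs.

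\begin{lemma}\label{asp}
Let $V$ be a separable Banach space such that $\wh V$ does not contain $\ell_1$ and $(\wh V)^*$ has a countable total subset. Then $V^*$ is separable and does not contain $\ell_1$.
\end{lemma}

\begin{proof}
We first show that $V^{**}$ does not contain $\ell_1(\omega_1)$. Suppose that $T:\ell_1(\omega_1)\to V^{**}$ is a bounded operator with $\|Tu\|\ge\|u\|$ for all $u$. For no countable $J\subset\omega_1$ is $qT$ bounded below on $\ell_1(\omega_1\setminus J)$, since $\wh V$ does not contain $\ell_1$. Hence we can choose recursively disjointly supported unit vectors $u_\xi$ and points $v_\xi\in V$, $\xi<\omega_1$, with $\|Tu_\xi-v_\xi\|<\frac12$. Then $\|v_\xi-v_\eta\|>1$ for $\xi\ne\eta$, contrary to the separability of $V$.

If $V^*$ contained $\ell_1$, then $\ell_\infty$ would be a quotient of $V^{**}$. Bounded preimages of an $\ell_1(\omega_1)$-basis in $\ell_\infty$ would then span a copy of $\ell_1(\omega_1)$ in $V^{**}$, which is impossible.

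Finally, suppose that $V^*$ is not separable, and take an uncountable unconditional family $(x_i)_{i\in I}$ in $V^{**}$. A countable total subset of $(\wh V)^*$, together with a countable total subset of $V^*$, separates the points of $V^{**}$. So there are $F\in V^{***}$, $\varepsilon>0$ and an uncountable $I_0\subset I$ such that $|F(x_i)|\ge\varepsilon$ for $i\in I_0$. For every finite sum over $I_0$, a suitable choice of signs gives
$$
\varepsilon\sum|a_i|\le F\Big(\sum\pm a_ix_i\Big)\le c\,\|F\|\,\Big\|\sum a_ix_i\Big\|.
$$
Thus $V^{**}$ contains $\ell_1(I_0)$, again a contradiction.
\end{proof}

\begin{theorem}[Main]\label{red}
Let $Z$ be a Banach space such that the dual of $X:=Z^{**}/Z$ has property {\rm (C)} and contains a countable total set. Then $Z$ has a subspace $V$ such that $V^*$ is separable, $Z/V$ is reflexive, and $X$ is isomorphic to $V^{**}/V$.
\end{theorem}

\begin{proof}
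By (\ref{nol1}) and Lemma~\ref{sub}(i), every separable subspace of $Z$ satisfies the assumptions of Lemma~\ref{asp}. Hence $Z$ is Asplund. Let $\cA$, $R_\alpha$ and $N_\alpha$ be as in Proposition~\ref{proj}, and put
$$
H:=\bigcap_{\alpha\in\cA}\ker R_\alpha.
$$
By Proposition~\ref{proj}(ii), this is a weak$^*$ closed subspace of $X^*$.

We claim that \emph{for every $F\in X^*$ there is $\gamma\in\cA$ such that $F-R_\gamma F\in H$.} Consider the norm closed convex sets
$$
C_\alpha:=\overline{\rm conv}\,\{F-R_\beta F:\ \beta\in\cA,\ \beta\supset\alpha\},\qquad\alpha\in\cA.
$$
Countably many of them always have a common point, because countable subfamilies of $\cA$ have upper bounds. Property (C) provides a point $G$ lying in all of them. By Proposition~\ref{proj}(i) we have $C_\alpha\subset\ker R_\alpha$, and so $G\in H$. Further, $G$ belongs to the closed convex hull of countably many vectors $F-R_{\beta_n}F$. Take $\gamma\in\cA$ containing every $\beta_n$. Since $(I-R_\gamma)(I-R_{\beta_n})=I-R_\gamma$, the operator $I-R_\gamma$ sends each of these vectors to $F-R_\gamma F$. Hence it does the same with $G$. But $R_\gamma G=0$, so $F-R_\gamma F=G\in H$, as claimed.

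Now let $\{F_n:\ n\in\N\}$ be total. By the claim and Proposition~\ref{proj}(iii), each $F_n$ lies in $N_\beta+H$ for some $\beta\in\cA$. Passing to an upper bound, we find one $\beta$ that serves for all $n$. The linear space $N_\beta+H$ is then weak$^*$ dense in $X^*$.

It is also weak$^*$ closed. Indeed, $R_\beta$ is the identity on $N_\beta$, vanishes on $H$, and has norm at most $2$. Therefore
$$
(N_\beta+H)\cap B_{X^*}=(2B_{N_\beta}+3B_H)\cap B_{X^*}.
$$
The set on the right is weak$^*$ compact, and the Krein--\v Smulian theorem applies.

Thus $X^*=N_\beta+H$, and consequently $\ker R_\beta=H$. By Proposition~\ref{proj}(ii), $q(V_\beta^\pp)^\perp\subset q(V_\alpha^\pp)^\perp$ for every $\alpha\in\cA$. As $q(V_\beta^\pp)$ is closed, it follows that $q(V_\alpha^\pp)\subset q(V_\beta^\pp)$ for every $\alpha\in\cA$. Each separable subspace of $Z$ is contained in some $V_\alpha$. So Lemma~\ref{sub}, applied to $V:=V_\beta$, shows that $Z/V$ is reflexive and that $X$ is isomorphic to $\wh V$. Finally, $V^*$ is isometric to the separable space $Y_\beta$.
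\end{proof}

Next we show that a space $X$ as above must be descriptively simple. The idea of studying a non-separable space through the complexity of its images in $\R^\N$ comes from \cite{g,gt}. We use three classical results.
\begin{itemize}
\item[(a)] (Odell, Rosenthal \cite{or}) If a separable Banach space $Y$ does not contain $\ell_1$, then every element of $Y^{**}$ is the weak$^*$ limit of a sequence from $Y$.
\item[(b)] (Burgess \cite{bu}; see also \cite[(18.20)]{k}) Let a Polish group act in a Borel way on a standard Borel space. If the orbits are precisely the non-empty fibres of a Borel mapping into a Polish space, then some Borel set meets every orbit in exactly one point.
\item[(c)] (Lusin, Souslin; see \cite[\S15.A]{k}) An injective Borel mapping between standard Borel spaces has Borel range.
\end{itemize}

\begin{corollary}\label{borel}
Let $X$ be a bidual quotient whose dual has property {\rm (C)}, and let $(F_n)$ be a total sequence in $X^*$. Then $\{(F_n(x))_{n\in\N}:\ x\in X\}$ is a Borel subset of $\R^\N$.
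\end{corollary}

\begin{proof}
By Theorem~\ref{red}, we may assume that $X=\wh V$ with $V^*$ separable. A dense sequence in $V^*$ maps $V^{**}$ injectively onto a $\sigma$-compact subset of $\R^\N$. This makes $V^{**}$ a standard Borel space on which all elements of $V^*$ are Borel functions. By (\ref{nol1}) and Lemma~\ref{asp}, $V^*$ does not contain $\ell_1$. So, by (a), all elements of $V^{***}$ are Borel functions on $V^{**}$ as well. Hence
$$
S:V^{**}\longrightarrow\R^\N,\qquad Sx:=\big(F_n(qx)\big)_{n\in\N},
$$
is a Borel mapping. Its non-empty fibres are the cosets of $V$, that is, the orbits of the Polish group $(V,+)$ acting on $V^{**}$ by translations. This action is Borel, since $(v,x)\mapsto v^*(v)+x(v^*)$ is Borel for each $v^*\in V^*$. By (b), some Borel subset of $V^{**}$ is mapped by $S$ injectively onto $S(V^{**})$. Now (c) finishes the proof.
\end{proof}

\section{Bidual quotients versus Borel sets}

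Let $D$ be the dyadic tree of all finite sequences of zeros and ones. We write $|s|$ for the length of $s\in D$, and $e_s$ for the corresponding unit vector of $c_0(D)$. For $\sigma\in2^\N$, the symbol $\sigma|k$ denotes its initial segment of length $k$, and $s\prec\sigma$ means that $s$ is an initial segment of $\sigma$. Let $\chi_\sigma\in\ell_\infty(D)$ be the characteristic function of the branch $\{s\in D:\ s\prec\sigma\}$. In a finite sum $x=y+\sum a_\sigma\chi_\sigma$, with $y\in c_0(D)$, the coefficients are determined by
\begin{equation}\label{lim}
a_\sigma=\lim_{k\to\infty}x(\sigma|k).
\end{equation}
Following W.~B.~Johnson and J.~Lindenstrauss \cite{jl}, put
\begin{equation}\label{norm}
\|x\|:=\max\Big\{\|x\|_\infty,\ \Big(\sum a_\sigma^2\Big)^{1/2}\Big\}
\end{equation}
and let $\JL$ be the completion. The natural mappings into $\ell_\infty(D)$ and $\ell_2(2^\N)$ extend to $\JL$, and (\ref{lim}) and (\ref{norm}) remain valid by continuity. Hence the first mapping is injective, and we regard the elements of $\JL$ as functions on $D$. For $A\subset2^\N$ let $\JL(A)$ be the closed span of $c_0(D)\cup\{\chi_\sigma:\ \sigma\in A\}$ in $\JL$. By (\ref{lim}),
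\begin{equation}\label{recover}
A=\{\sigma\in2^\N:\ \chi_\sigma\in\JL(A)\}.
\end{equation}

Finitely many branches become disjoint after the removal of a finite subset of $D$. It follows that $\JL(A)/c_0(D)$ is isometric to $\ell_2(A)$. So $\JL(A)^*$ has the subspace $\ell_2(A)$, with quotient $\ell_1$, and the lifting property of $\ell_1$ gives
\begin{equation}\label{dual}
\JL(A)^*\cong\ell_1\oplus\ell_2(A).
\end{equation}
In particular, $\JL(A)^*$ is WCG. All this is well known. The use of the descriptive class of $A$ to distinguish function spaces built on its branches appears, in another context, in \cite{m}.

\begin{theorem}[Main]\label{jl}
Let $A\subset2^\N$. Then the following assertions are equivalent.
\begin{itemize}
\item[(i)] $\JL(A)$ is isomorphic to $Z^{**}/Z$ for some Banach space $Z$.
\item[(ii)] $A$ is a Borel set.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm (i)$\Longrightarrow$(ii)}]
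By (\ref{dual}), $\JL(A)^*$ has property (C). The evaluations at the points of $D$ form a countable total set. By Corollary~\ref{borel}, $\JL(A)$ is a Borel subset of $\R^D$. The mapping $\sigma\mapsto\chi_\sigma$ from $2^\N$ into $\R^D$ is continuous, so $A$ is Borel by (\ref{recover}).
\end{proof}

This implication already solves the problem from the introduction. For an explicit example, let $A$ be the set of codes of well-orderings of $\N$, which is not Borel \cite{k}. We record some further consequences before proving the converse.

\begin{corollary}\label{cor}\hfill
\begin{itemize}
\item[(i)] There is a Banach space of density $\aleph_1$, with WCG dual, which is not a bidual quotient.
\item[(ii)] Being a bidual quotient is not a three-space property.
\item[(iii)] There are two Banach spaces with isomorphic duals, exactly one of which is a bidual quotient.
\end{itemize}
\end{corollary}

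\begin{proof}
Let $A$ be a subset of cardinality $\aleph_1$ of a Bernstein set. It is uncountable and contains no non-empty perfect set, so it is not Borel. Then $\JL(A)$ witnesses (i). It also witnesses (ii), since the WCG spaces $c_0(D)$ and $\ell_2(A)$ are bidual quotients by \cite{dfjp}. For (iii), compare $\JL(2^\N)$ with $\JL(B)$, where $B$ is a non-Borel set of cardinality continuum, and use (\ref{dual}).
\end{proof}

By \cite{l}, the density in (i) is the least possible. It remains to prove (ii)$\Longrightarrow$(i) in Theorem~\ref{jl}, for which we need two lemmas. The first isolates the way in which bidual quotients are obtained by interpolation in \cite{dfjp}.

\begin{lemma}\label{interp}
Let $E$ be a Banach space and let $X$ be a subspace of $\wh E$. Let $W\subset E$ be bounded, convex and symmetric, and let $K$ be its weak$^*$ closure in $E^{**}$. If $B_X\subset\overline{q(K)}\subset X$, then $X$ is a bidual quotient.
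\end{lemma}

\begin{proof}
The construction in \cite[Lemma 1]{dfjp} yields a Banach space $Z$ and a bounded operator $J:Z\to E$ such that $(J^{**})^{-1}(E)=Z$ and
$$
W\subset J(B_Z)\subset2^nW+2^{-n}B_E\qquad\text{for all }n\in\N.
$$
By the first property, the operator $\wh J:\wh Z\to\wh E$ induced by $J^{**}$ is injective. Taking weak$^*$ closures in the second, we get $K\subset J^{**}(B_{Z^{**}})\subset2^nK+2^{-n}B_{E^{**}}$ for all $n$. The right inclusion shows that $\wh J$ maps into $X$. The left one shows that the closure of $\wh J(B_{\wh Z})$ contains $B_X$. As in the proof of the open mapping theorem, $\wh J$ maps onto $X$. Hence it is an isomorphism of $\wh Z$ with $X$.
\end{proof}

The second lemma is presumably known. It is the only place in the construction where we use that $A$ is Borel.

\begin{lemma}\label{top}
Let $A\subset2^\N$ be a non-empty Borel set. Then there are a compact metrizable topology $\tau$ on $A$ and $\tau$-locally constant mappings $\varphi_n:A\to2^\N$ such that $\varphi_n(\sigma)\to\sigma$, in the usual topology of $2^\N$, for every $\sigma\in A$.
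\end{lemma}

\begin{proof}
By \cite[Theorem 13.7]{k}, there are a closed set $M\subset\N^\N$ and a continuous bijection $g:M\to A$. Let $T$ be the tree of all finite initial segments of elements of $M$. Write it as the union of non-empty finite sets $T_1\subset T_2\subset\cdots$, each closed under initial segments. For $t\in T$ let $\lambda(t)$ be the lexicographically least element of $M$ extending $t$; it exists because $M$ is closed. For $\xi\in M$ let $t_n(\xi)$ be the longest initial segment of $\xi$ lying in $T_n$, and put $r_n(\xi):=\lambda(t_n(\xi))$. Then $r_n(\xi)\to\xi$ in $\N^\N$. Hence
$$
r:M\longrightarrow\prod_{n\in\N}\lambda(T_n),\qquad r(\xi):=(r_n(\xi))_{n\in\N},
$$
is an injection into a product of finite discrete spaces.

We show that $r(M)$ is compact. Let $(\xi_j)$ be a sequence in $M$. Passing to a subsequence, we may assume that for each $n$ there is $t_n\in T_n$ with $t_n(\xi_j)=t_n$ for all large $j$. For $m\ge n$, the node $t_n$ is then the longest initial segment of $t_m$ lying in $T_n$. It suffices to find $\xi\in M$ with $r_n(\xi)=\lambda(t_n)$ for all $n$. If the lengths of the $t_n$ are unbounded, their union $\xi$ belongs to $M$ and $t_n(\xi)=t_n$ for all $n$. Otherwise there is $t$ with $t_n=t$ for all large $n$, and we take $\xi:=\lambda(t)$. If $t\notin T_n$, then $t_n(\xi)=t_n$. If $t\in T_n$, then $t_n=t$ and $t_n(\xi)$ is an initial segment of $\lambda(t)$ extending $t$; so $r_n(\xi)=\lambda(t)=\lambda(t_n)$.

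Now carry the topology of $r(M)$ to $A$ by the bijection $g\circ r^{-1}$, and put $\varphi_n:=g\circ r_n\circ g^{-1}$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)$\Longrightarrow$(i)} in Theorem~\ref{jl}]
The space $\JL(\emptyset)=c_0(D)$ is covered by \cite{l}. So let $A\ne\emptyset$, and take $\tau$ and $\varphi_n$ from Lemma~\ref{top}. Each $\varphi_n$ has finite range. Let $E_n$ be the finite-dimensional subspace of $\JL$ spanned by the vectors $e_s$, $|s|\le n$, and $\chi_\rho$, $\rho\in\varphi_n(A)$. Let $E$ be the $c_0$-sum of the spaces $E_n$. Then $E^{**}$ is their $\ell_\infty$-sum, its weak$^*$ topology on bounded sets is the metrizable topology of coordinatewise convergence, and
$$
\|q((x_n))\|=\limsup_{n\to\infty}\|x_n\|.
$$
In particular, $q((x_n))$ makes sense for any bounded sequence with $x_n\in E_n$ for all large $n$. For a measure $\mu\in C(A,\tau)^*$ put
$$
L_n\mu:=\sum_{\rho\in\varphi_n(A)}\mu\big(\varphi_n^{-1}(\rho)\big)\,\chi_\rho\in E_n.
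$$
Each $L_n$ is linear and weak$^*$ continuous, and $\|L_n\|\le1$.
\smallskip

\emph{Step 1: an embedding of $\JL(A)$ into $\wh E$.}
Call $x\in\JL(A)$ \emph{simple} if it is a finite sum $x=y+\sum a_i\chi_{\sigma_i}$, where $y$ is finitely supported and the $\sigma_i\in A$ are distinct. The simple vectors form a dense linear subspace. For such an $x$ put $\mu:=\sum a_i\delta_{\sigma_i}$ and
$$
Ux:=q\big((y+L_n\mu)_n\big).
$$
Choose $k$ such that $y(s)=0$ for $|s|\ge k$ and the nodes $\sigma_i|k$ are distinct. For large $n$ we have $\varphi_n(\sigma_i)|k=\sigma_i|k$ for all $i$. Then $x$ and $y+L_n\mu=y+\sum a_i\chi_{\varphi_n(\sigma_i)}$ agree up to level $k$, and their non-zero values on each higher level are the non-zero $a_i$. Hence, by (\ref{norm}),
\begin{equation}\label{iso}
\|y+L_n\mu\|=\|x\|\qquad\text{for all large }n.
\end{equation}
So $U$ extends to a linear isometry of $\JL(A)$ onto a subspace $X$ of $\wh E$. Approximation by finitely supported vectors also shows that
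\begin{equation}\label{conv}
q((x_n))=Uy\qquad\text{whenever }x_n\in E_n\text{ and }x_n\to y\in c_0(D)\text{ in }\JL.
\end{equation}

\emph{Step 2: $q((L_n\mu)_n)\in X$ for every $\mu\in C(A,\tau)^*$.}
A purely atomic measure is a norm limit of finitely supported ones, so for it this follows from Step 1. It remains to consider an atomless $\mu$. The sets $A_s:=\{\sigma\in A:\ s\prec\sigma\}$ are $\tau$-Borel, because the inclusion of $A$ into $2^\N$ is the pointwise limit of the $\varphi_n$. Put
$$
y(s):=\mu(A_s),\qquad b_k:=\max_{|s|=k}|\mu|(A_s),\qquad
c_{k,n}:=|\mu|\big(\{\sigma\in A:\ \varphi_n(\sigma)|k\ne\sigma|k\}\big).
$$
We have $b_k\downarrow0$, since otherwise K\"onig's lemma would produce an atom of $\mu$. Thus $y\in c_0(D)$. By dominated convergence, $c_{k,n}\to0$ as $n\to\infty$, for each $k$.

Note that $(L_n\mu)(s)=\mu(\{\sigma:\ s\prec\varphi_n(\sigma)\})$. If $|s|\le k$, this differs from $y(s)$ by at most $c_{k,n}$. If $|s|\ge k$, then
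$$
|y(s)|\le b_k\qquad\text{and}\qquad|\mu|\big(\{\sigma:\ s\prec\varphi_n(\sigma)\}\big)\le b_k+c_{k,n}.
$$
The last estimate also bounds the absolute value of each coefficient $\mu(\varphi_n^{-1}(\rho))$, and these absolute values add up to at most $\|\mu\|$. Therefore
$$
\|L_n\mu-y\|\le\max\Big\{2b_k+c_{k,n},\ \big(\|\mu\|(b_k+c_{k,n})\big)^{1/2}\Big\}.
$$
Letting first $n\to\infty$ and then $k\to\infty$, we get $L_n\mu\to y$ in $\JL$. Now (\ref{conv}) applies.
\smallskip

\emph{Step 3: a weak$^*$ compact set of representatives.}
For $m\in\N$ let $K_m$ consist of all $(x_n)\in B_{E^{**}}$ of the form
$$
x_n=0\ \text{ for }n<m,\qquad x_n=y+L_n\mu\ \text{ for }n\ge m,
$$
where $y\in{\rm span}\,\{e_s:\ |s|\le m\}$, $\|y\|\le m$, $\mu\in C(A,\tau)^*$ and $\|\mu\|\le m$. This set is convex, symmetric and weak$^*$ compact, and $q(K_m)\subset X$ by Step 2. Put
$$
K_\infty:=\Big\{\sum_{m=1}^\infty\theta_mx^m:\ x^m\in K_m,\ \theta_m\ge0,\ \sum_{m=1}^\infty\theta_m\le1\Big\}.
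$$
This is a convex symmetric subset of $B_{E^{**}}$. The series converge in norm, so $q(K_\infty)\subset X$. The $n$-th coordinate of such a sum involves only the indices $m\le n$. Hence $K_\infty$ is a continuous image of a compact set of parameters, and so it is weak$^*$ compact. By (\ref{iso}), every simple $x$ with $\|x\|\le1$ satisfies $Ux\in q(K_m)$ for large $m$. Thus $B_X\subset\overline{q(K_\infty)}$.
\smallskip

\emph{Step 4: truncation.}
Let $\pi_N:E^{**}\to E$ replace all coordinates after the $N$-th by zero. Put $W:={\rm conv}\,\bigcup_N\pi_N(K_\infty)$, and let $K$ be the weak$^*$ closure of $W$. Then $W$ is bounded, convex and symmetric, and $K\supset K_\infty$. In view of Lemma~\ref{interp}, it only remains to check that $q(K)\subset X$.

Let $w\in K$ be the weak$^*$ limit of a sequence $(w^j)$ in $W$. As $K_\infty$ is convex, each $w^j$ is a finite convex combination $\sum_N\theta_N^j\pi_Nx^{N,j}$ with all $x^{N,j}\in K_\infty$. Put $u^j:=\sum_N\theta_N^jx^{N,j}\in K_\infty$. The $n$-th coordinates satisfy
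$$
w^j_n=u^j_n-\sum_{N<n}\theta_N^jx_n^{N,j}.
$$
Passing to a subsequence, we may assume that $u^j\to u\in K_\infty$ weak$^*$ and that, for each $N$, we have $\theta_N^j\to\theta_N$ and $x^{N,j}\to x^N\in K_\infty$ weak$^*$. Then $\sum_N\theta_N\le1$ and $w_n=u_n-\sum_{N<n}\theta_Nx^N_n$ for every $n$. In other words,
$$
w=u-\sum_{N=1}^\infty\theta_N\big(x^N-\pi_Nx^N\big),
$$
where the series converges in norm. Hence $qw=qu-\sum_N\theta_N\,qx^N\in X$. By Lemma~\ref{interp}, the space $X$, and so $\JL(A)$, is a bidual quotient.
\end{proof}

\begin{remark}
The $\ell_2$-term in (\ref{norm}) is what gives property (C) to the dual. If it is omitted, we obtain a space of continuous functions on a scattered locally compact space, with dual $\ell_1(D\cup A)$. For uncountable $A$ this dual fails (C), so Theorem~\ref{red} does not apply. We do not know whether every space $C(K)$, with $K$ compact, is a bidual quotient.
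\end{remark}

\end{document}
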